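\documentclass[a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\net}{\mathcal N}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\rs}{\operatorname{\mathsf{rs}}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A near-quadratic gap between biclique covers\\ and rectifier networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A binary relation can be stored as the reachability relation between the
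inputs and outputs of a directed acyclic graph, called a rectifier network.
It can also be stored as a union of complete bipartite graphs, called a
biclique cover. Every network with $m$ wires can be turned into a cover of
weight $O(m^2)$. Iv\'an, Lelkes, Nagy-Gy\"orgy, Sz\"or\'enyi and Tur\'an
showed in 2014 that weight $m^{3/2-\epsilon}$ can be necessary and asked for
the true exponent. We show that it is $2$: there are networks with $m$ wires
for which every cover has weight at least $m^2/2^{O((\log m)^{3/4})}$. The
same bound follows for two-hop reachability labels with arbitrary hubs on
graphs of bounded degree.

The proof adapts the random graph argument used by Berkholz and
Vinall-Smeeth~\cite{BV} for factorised representations. We move the random
choices to the inner nodes of a geometric network, and prove a projection
bound for sets of lines which shows that a useful biclique depends on too
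many of these choices. We also show that reducing the subpolynomial loss to a
polylogarithmic one would give Ruzsa--Szemer\'edi graphs far denser than
those obtained from Behrend's construction.
\end{abstract}

\section{Introduction}

\begin{figure}[t]
\centering
\begin{tikzpicture}
  [wire/.style={thick,->,shorten <=0.3mm,shorten >=0.5mm},
   gate/.style={draw,circle,inner sep=2.5pt}]
  \foreach \i in {1,2,3}{
    \node (x\i) at (0,-\i) {$x_\i$};
    \node[gate] (u\i) at (1.5,-\i) {};
    \node (z\i) at (3,-\i) {$z_\i$};
    \draw[wire] (x\i) -- (u\i);
    \draw[wire] (u\i) -- (z\i);
  }
  \draw[wire] (u1) -- (u2);
  \draw[wire] (u2) -- (u3);
  \begin{scope}[xshift=6cm]
  \foreach \i in {1,2,3}{
    \node (a\i) at (0,-\i) {$x_\i$};
    \node[gate] (b\i) at (1.5,-\i) {};
    \node (c\i) at (3,-\i) {$z_\i$};
    \draw[wire] (a\i) -- (b\i);
    \draw[wire] (b\i) -- (c\i);
  }
  \draw[wire] (a1) -- (b2);
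  \draw[wire] (b2) -- (c3);
  \end{scope}
\end{tikzpicture}
\caption{A rectifier network for $\{(x_i,z_j)\mid i\le j\}$ and, on the
right, a cover of the same relation by three bicliques, drawn as a network of
depth two.}
\label{fig:example}
\end{figure}

The problem of storing a large binary relation in little space arises in
circuit complexity, in automata theory and in the indexing of graphs. Two
formats recur in all of these areas. A \emph{rectifier network} for a
relation $R\subseteq X\times Z$ is a directed acyclic graph in which $x\in X$
has a path to $z\in Z$ exactly when $(x,z)\in R$. Its size is the number of
its edges, or wires. Such networks go back to Lupanov~\cite{Lupanov} and are
the same thing as circuits of OR-gates; see the survey of Jukna and
Sergeev~\cite{JS}. A \emph{biclique cover} writes $R$ as a union of products
$A_i\times B_i$ and has weight $\sum_i(|A_i|+|B_i|)$. We denote the least
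weight of a cover by $\cov(R)$.

A cover is a network of depth two, see Figure~\ref{fig:example}. It is much
easier to use than a general network: to decide whether $(x,z)\in R$ one only
has to intersect two lists. This is the principle behind the two-hop labels
of Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ}. It is therefore natural to
ask how much space is lost in passing from a network to a cover.

A network with $m$ wires connects at most $m^2$ pairs, so $\cov(R)\le 2m^2$.
Iv\'an, Lelkes, Nagy-Gy\"orgy, Sz\"or\'enyi and Tur\'an~\cite{Ivan} found
networks with $\cov(R)\ge m^{3/2-\epsilon}$ for every $\epsilon>0$. They left
open whether the quadratic gap can be attained, and they proposed a
combinatorial inequality that would rule it out. To our knowledge their
exponent $3/2$ has not been improved. Our main theorem closes the gap between
the two exponents.

\begin{theorem}\label{thm:main}
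The following hold.
\begin{enumerate}
\item There is a constant $c$ such that for every sufficiently large $m$ some
rectifier network with at most $m$ wires computes a relation $R$ with
\[
\cov(R)\;\ge\; m^2\big/\,2^{\,c(\log m)^{3/4}} .
\]
\item For every $\epsilon\in(0,1)$ there are arbitrarily large $m$ and
networks with at most $m$ wires and depth $O(\epsilon^{-3})$ whose relations
satisfy $\cov(R)\ge m^{2-\epsilon}$.
\end{enumerate}
\end{theorem}

In the notation of~\cite{JS}, the largest ratio
$\mathrm{OR}_2(A)/\mathrm{OR}(A)$ for an $n\times n$ Boolean matrix $A$ is
thus $n^{1-o(1)}$. It also follows that on some graphs of bounded degree
two-hop labels are barely smaller than the full transitive closure, whatever
objects are used as hubs. This and further consequences are collected in
Section~\ref{s:consequences}.

\subparagraph*{Related work}
Our starting point is the work of Berkholz and Vinall-Smeeth~\cite{BV} on
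representing sets of homomorphisms by unions and Cartesian products. Their
key lower bound takes a random graph, which has many cliques but no large
biclique, and concludes that no product in a representation can account for
many solutions. As they point out, the simplest case is a statement about the
weight of biclique covers, where the idea is due to Chung, Erd\H os and
Spencer~\cite{CES}. We use the same kind of first-moment argument. The
difficulty is that our relation must have a small network, and we will see in
Section~\ref{s:forbidden} that this forces it to contain large bicliques.

A second line of work concerns shortcuts in directed graphs. If every hub has
to be a vertex of the given graph, then a lower bound of $m^{2-\epsilon}$
already follows from a construction of Hesse~\cite{Hesse}. See Kosowski,
Uzna\'nski and Zuzic~\cite{KUZ} for distance labels, and Kopelowitz, Korin and
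Roditty~\cite{KKR} for recent bounds of this kind. The centre of a biclique,
however, may be a new vertex, a so-called \emph{Steiner vertex}. These were
studied for transitive-closure spanners by Berman et al.~\cite{Berman} and for
distance labels by Wang~\cite{Wang}. Bernstein et al.~\cite{Reviving} showed
that Steiner vertices defeat the lower bound arguments of Hesse and his
successors. They raised the conjecture that near-linear size and
polylogarithmic depth can always be achieved together, which Bernstein,
Fleischmann, Haeupler, Hoppenworth and Saranurak~\cite{TestFunctions} have
recently disproved. That question is about the depth attainable with few
wires. Here we fix depth two and determine the exponent of the size.

Several parts of our construction have been used before. Making straight
paths unique by convexity goes back to Behrend~\cite{Behrend} and is central
to~\cite{Hesse}. Changing one coordinate at a time at quadratic cost, and
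removing inner vertices to encode information, both appear in~\cite{KUZ}.
Random deletion in Hesse's graphs was proposed in~\cite{Reviving} as a source
of hard instances. The main new ingredient is the projection bound of
Section~\ref{s:projection}, which lets us analyse random deletions against all
bicliques at once. It has the shape of the arithmetic projection inequalities
of Katz and Tao~\cite{KT}, but it has a geometric hypothesis and an elementary
proof.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$ and take all logarithms to base two. For
vectors $u,v\in\mathbb R^d$ we write $\ip uv$ for the standard inner product
and $|u|$ for the Euclidean norm.

\subparagraph*{Networks}
A \emph{(rectifier) network} $\net$ is a finite directed acyclic graph
together with two disjoint sets of nodes: the \emph{inputs}, which have no
incoming wires, and the \emph{outputs}, which have no outgoing wires. It
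\emph{computes} the relation consisting of all pairs $(x,z)$ such that there
is a path from the input $x$ to the output $z$. Its \emph{depth} is the length
of a longest path. Nodes that lie on no path from an input to an output can be
removed without changing the relation. If $\net$ has $m$ wires, then at most
$m$ inputs and at most $m$ outputs occur in its relation.

\subparagraph*{Covers}
A \emph{biclique} of a relation $R$ is a set $A\times B\subseteq R$ with $A$
and $B$ non-empty, and its \emph{weight} is $|A|+|B|$. A \emph{cover} of $R$
is a family of bicliques with union $R$. Its weight is the sum of the weights
of its members, and $\cov(R)$ is the minimum weight of a cover. Up to a factor
of two, $\cov(R)$ is the least number of wires in a network of depth at most
two that computes $R$~\cite{Ivan}.

For a node $u$ of a network let $A_u$ be the set of inputs that reach $u$, and
let $B_u$ be the set of outputs reachable from $u$, where paths of length zero
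are allowed. Then $A_u\times B_u$ is contained in the computed relation.

\section{Lower bounds from forbidden bicliques}\label{s:forbidden}

We first recall the standard method and explain why it stops at the exponent
$3/2$. For a non-empty relation $R$ let $\kappa(R)$ be the maximum of
$|A||B|/(|A|+|B|)$ over its bicliques. A biclique of weight $r$ contains at
most $r\kappa(R)$ pairs, so $\cov(R)\ge |R|/\kappa(R)$. The same bound can be
applied to any non-empty \emph{restriction} $R'=R\cap(X'\times Z')$, which
gives
\[
\cov(R)\;\ge\;\beta(R):=\max_{R'}\,|R'|/\kappa(R').
\]
For a random relation on $n$ points this yields $\Omega(n^2/\log n)$. The
lower bound of Iv\'an et al.\ is also obtained in this way, for the
orthogonality relation over the two-element field. They asked whether
$\cov(R)$ always exceeds $\beta(R)$ by at most a polylogarithmic
factor~\cite[Problem~1]{Ivan}, and noted that this would give a subquadratic
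upper bound. The reason is that forbidden bicliques are an obstacle for
general networks too.

\begin{theorem}[\cite{Mehlhorn,Pippenger}]\label{thm:MP}
If $R$ has no biclique $A\times B$ with $|A|=|B|=a+1$, then every network
computing $R$ has at least $|R|/a^2$ wires.
\end{theorem}

\begin{lemma}\label{lem:barrier}
If $R$ is computed by a network with $m$ wires, then $\beta(R)\le 2m^{3/2}$.
\end{lemma}

\begin{proof}
Let $R'$ be a non-empty restriction and let $a$ be maximal such that $R'$ has
a biclique with two sides of size $a$. Then $\kappa(R')\ge a/2$. Since $R'$
also has a network with at most $m$ wires, Theorem~\ref{thm:MP} gives
$a\ge\sqrt{|R'|/m}$. Hence $|R'|/\kappa(R')\le 2\sqrt{m|R'|}\le 2m^{3/2}$.
\end{proof}

Together with Theorem~\ref{thm:main} this answers the question of Iv\'an et
al.\ in the negative: the ratio $\cov(R)/\beta(R)$ can be as large as
$m^{1/2-o(1)}$.

To get past Lemma~\ref{lem:barrier} we change the random graph argument in two
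ways. First, we count only certain special pairs of $R$. Large bicliques are
then harmless as long as they contain few special pairs; this is the view
taken in the study of fractional covers~\cite{CILS}. Second, we toss coins for
the inner nodes of a fixed small network, and not for the pairs of the
relation. Each special pair will have a unique path and will survive if that
path is intact.

The second change creates a new problem. There are about $m^2$ special pairs
but fewer than $m$ coins, so the pairs are far from independent. A biclique
might contain many special pairs whose paths involve only a few coins. The
next section provides the tool that excludes this.

\section{A projection bound for converging lines}\label{s:projection}

A \emph{line} is a pair $p=(x,v)\in\mathbb Z^d\times\mathbb Z^d$. We think of
it as a point that starts at $x$ and moves with velocity $v$. For an integer
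$j\ge1$ we write
\[
\pi_j(p):=x+4^jv
\]
for its position at time $4^j$.

\begin{definition}
A set $G$ of lines is \emph{converging} if $\ip{x-x'}{v-v'}\le 0$ for all
$(x,v),(x',v')\in G$.
\end{definition}

Up to a sign, these are the monotone sets of Minty~\cite{Minty}. In this
section we show that at some time the lines of a converging set occupy many
different positions.

\begin{theorem}\label{thm:projection}
Let $d,k\ge1$ and $L\ge d$ be integers and let $S=\{0,\dots,2^L-1\}^d$. For
every converging set $G\subseteq S\times S$ there is a $j\in[k]$ such that
\[
|G|\;\le\; k\cdot 2^{100\,d^2L/k}\cdot|\pi_j(G)| .
\]
\end{theorem}

The following example indicates both why several times are needed and why
they should suffice.

\begin{example}
Let $d=2$, and for $0\le a,b\le n$ take the line with $x=(4(n-a),16(n-b))$ and
$v=(a,b)$. This set is converging. The projection $\pi_1$ forgets $a$ and the
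projection $\pi_2$ forgets $b$, so both have small images. But each of the two
has used up one dimension, and $\pi_3$ is injective.
\end{example}

In general one dimension can serve several times, provided that the collisions
take place at different scales. So we keep track of scales. Fix $G$ as in the
theorem. For $p=(x,v)\in G$ and $j\in[k]$ let
\[
\sigma_j(p):=\Big\{\big\lfloor\log\big(2^j|v-v'|\big)\big\rfloor
\;\Big|\; p'=(x',v')\in G\setminus\{p\},\ \pi_j(p')=\pi_j(p)\Big\}.
\]
For such a $p'$ we have $x-x'=-4^j(v-v')$. In particular $v\neq v'$, and
\[
2\;\le\;2^j|v-v'|\;=\;2^{-j}|x-x'|\;\le\;2^L\sqrt d\;\le\;2^{2L}.
\]
Hence $\sigma_j(p)\subseteq[2L]$. Our first lemma says that each scale occurs
at only a few times.

\begin{lemma}\label{lem:times}
For every $p\in G$ and every integer $\ell$ there are at most $12d$ indices
$j\in[k]$ with $\ell\in\sigma_j(p)$.
\end{lemma}

\begin{proof}
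Let $p=(x,v)$ and let $J$ be the set of these indices. For each $j\in J$ there
is a line $p_j=(x-4^ju_j,\,v+u_j)\in G$ such that $w_j:=2^ju_j$ satisfies
$2^\ell\le|w_j|<2^{\ell+1}$. Put $f_j:=w_j/|w_j|$.

\begin{claim}\label{claim:angle}
For distinct $i,j\in J$ we have $\ip{f_i}{f_j}\le\frac52\cdot2^{-|i-j|}$.
\end{claim}

\begin{proof}[Proof of Claim]
Since $p_i$ and $p_j$ belong to a converging set,
$\ip{4^ju_j-4^iu_i}{u_i-u_j}\le0$. Expanding this gives
$(4^i+4^j)\ip{u_i}{u_j}\le 4^i|u_i|^2+4^j|u_j|^2$, that is,
\[
\big(2^{i-j}+2^{j-i}\big)\ip{w_i}{w_j}\;\le\;|w_i|^2+|w_j|^2
\;\le\;\tfrac52\,|w_i||w_j| .
\]
The last step uses that $|w_i|/|w_j|$ lies between $1/2$ and $2$. The claim
follows because $2^{i-j}+2^{j-i}\ge2^{|i-j|}$.
\end{proof}

Let $c_j\ge0$ for $j\in J$. We have $c_ic_j\le(c_i^2+c_j^2)/2$, and
$\sum_{j\ne i}2^{-|i-j|}\le2$ for every $i$. So Claim~\ref{claim:angle} gives
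\begin{equation}\label{eq:bessel}
\Big|\sum_{j\in J}c_jf_j\Big|^2
\;\le\;\sum_{j\in J}c_j^2+\sum_{i\ne j}\tfrac52\,2^{-|i-j|}c_ic_j
\;\le\;6\sum_{j\in J}c_j^2 .
\end{equation}
Now let $b$ be any unit vector and choose $c_j=\max\{0,\ip b{f_j}\}$. By the
Cauchy--Schwarz inequality and~\eqref{eq:bessel},
\[
\sum_{j\in J}c_j^2=\Big\langle b,\sum_{j\in J}c_jf_j\Big\rangle
\le\Big(6\sum_{j\in J}c_j^2\Big)^{1/2},
\]
so $\sum_jc_j^2\le6$. Adding the same bound for $-b$ we obtain
$\sum_{j\in J}\ip b{f_j}^2\le12$. Finally we sum over the $d$ vectors $b$ of
an orthonormal basis. As the $f_j$ are unit vectors, this yields $|J|\le12d$.
\end{proof}

The second lemma says that a set in which every point sees only a few scales
is small.

\begin{lemma}\label{lem:scales}
Let $F\subseteq\mathbb R^d$ be finite and let $r\ge0$ be an integer. Suppose
that for every $u\in F$ the numbers $\lfloor\log|u-u'|\rfloor$ with
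$u'\in F\setminus\{u\}$ take at most $r$ distinct values. Then
$|F|\le17^{dr}$.
\end{lemma}

\begin{proof}
We use induction on $r$. There is nothing to prove if $|F|\le1$, and this
includes the case $r=0$. Otherwise choose the integer $\ell$ such that the
diameter of $F$ lies in $[2^\ell,2^{\ell+1})$. By the triangle inequality
every $u\in F$ has distance at least $2^{\ell-1}$ from some point of $F$, so
one of its values is at least $\ell-1$.

Let $Y$ be a maximal subset of $F$ with pairwise distances at least
$2^{\ell-2}$. The open balls of radius $2^{\ell-3}$ around the points of $Y$
are disjoint, and they lie in a ball of radius
$2^{\ell+1}+2^{\ell-3}=17\cdot2^{\ell-3}$. Comparing volumes gives
$|Y|\le17^d$. By maximality, the open balls of radius $2^{\ell-2}$ around the
points of $Y$ cover $F$. Within one such ball all distances are less than
$2^{\ell-1}$, so all values are at most $\ell-2$. The part of $F$ in this ball
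therefore satisfies the hypothesis with $r-1$ in place of $r$. It follows that
$|F|\le17^d\cdot17^{d(r-1)}$.
\end{proof}

The two lemmas now combine by averaging over the times.

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
By Lemma~\ref{lem:times} and since $\sigma_j(p)\subseteq[2L]$, every $p\in G$
satisfies $\sum_{j\in[k]}|\sigma_j(p)|\le24dL$. So for every $p$ there is a
$j$ with $|\sigma_j(p)|\le r:=\lfloor24dL/k\rfloor$. Consequently there are a
single $j\in[k]$ and a set $G'\subseteq G$ with $|G'|\ge|G|/k$ such that
$|\sigma_j(p)|\le r$ for all $p\in G'$.

Consider the lines of $G'$ that have one given image under $\pi_j$. The map
$(x,v)\mapsto2^jv$ is injective on these lines, and by the definition of
$\sigma_j$ its image satisfies the hypothesis of Lemma~\ref{lem:scales}. So
there are at most $17^{dr}$ of them. As $24\log17<100$, we conclude that
\[
|G|\;\le\;k\,|G'|\;\le\;k\cdot17^{dr}\,|\pi_j(G)|
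\;\le\;k\cdot2^{100\,d^2L/k}\,|\pi_j(G)| .\qedhere
\]
\end{proof}

\section{The near-quadratic bound for covers}\label{s:lower}

We now prove the following statement, from which Theorem~\ref{thm:main} will
follow by a choice of parameters. We have not tried to optimise the constants.

\begin{theorem}\label{thm:parameters}
Let $d\ge2$ and $L\ge d^3$ be integers and let $s=2^L$. There is a network of
depth at most $d^3+d$ with at most $s^{d+9}$ wires whose relation $R$
satisfies $\cov(R)\ge s^{2d-103}$.
\end{theorem}

We first build a network in which every line has a unique path and every
biclique gives rise to a converging set. We then delete nodes at random, and
finally apply Theorem~\ref{thm:projection}.

\subsection{A network of lines}

Throughout this section let
\[
k:=d^2,\qquad S:=\{0,\dots,s-1\}^d,\qquad T:=4^{k+1}.
\]
Put $t_0:=0$, and for $j\in[k+1]$ put $t_j:=4^j$ and $\delta_j:=t_j-t_{j-1}$.
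The $\delta_j$ are positive and sum to $T$. Let $b_1,\dots,b_d$ be the
standard basis of $\mathbb R^d$.

\begin{definition}\label{def:network}
The nodes of the network $\net_0$ are the triples $(i,y,e)$ consisting of a
\emph{layer} $i\in\{0,\dots,(k+1)d\}$, a \emph{position}
$y\in\{0,\dots,2Ts-1\}^d$ and an \emph{energy} $e\in\{0,\dots,dTs^2-1\}$. For
all $j\in[k+1]$, $a\in[d]$ and $w\in\{0,\dots,s-1\}$, and with $i=(j-1)d+a$,
there is a wire
\[
(i-1,\;y,\;e)\;\longrightarrow\;(i,\;y+\delta_jw\,b_a,\;e+\delta_jw^2)
\]
whenever both triples are nodes. The inputs are the nodes $(0,x,0)$ with
$x\in S$, which we denote by $x$. The outputs are the nodes $((k+1)d,z,e)$ of
the last layer, which we denote by $(z,e)$.
\end{definition}

So a path runs through $k+1$ phases. In phase $j$ it chooses a velocity
$w_j\in S$, one coordinate at a time, and moves with this velocity for time
$\delta_j$. Choosing the coordinates one at a time keeps the out-degree down
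to $s$.

The depth of $\net_0$ is $(k+1)d=d^3+d$. Let $N$ be its number of nodes. From
$d\ge2$ and $s\ge2^{d^3}$ we get $(k+1)d+1\le s$, as well as
$(2T)^d=2^{2d^3+3d}\le s^3$ and $dT\le s^2$. Therefore
\begin{equation}\label{eq:size}
T\;\le\;N\;=\;\big((k+1)d+1\big)\cdot(2Ts)^d\cdot dTs^2\;\le\;s^{d+8},
\end{equation}
and $\net_0$ has at most $s^{d+9}$ wires.

For a line $p=(x,v)\in S\times S$ we define the output
\[
\out(p):=\big(x+Tv,\;T|v|^2\big).
\]
The pairs $(x,\out(p))$ are our special pairs. The next lemma states the two
properties of $\net_0$ that we need.

\begin{lemma}\label{lem:paths}
Let $p=(x,v)$ and $p'=(x',v')$ be lines in $S\times S$.
\begin{enumerate}
\item There is exactly one path from $x$ to $\out(p)$ in $\net_0$. For every
$j\in[k]$, its node in layer $jd$ has position $\pi_j(p)$.
\item If $\net_0$ has paths from $x$ to $\out(p')$ and from $x'$ to $\out(p)$,
then $\ip{x-x'}{v-v'}\le0$.
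\end{enumerate}
\end{lemma}

\begin{proof}
Starting from an input, no coordinate of the position can exceed
$(T+1)(s-1)$ and the energy cannot exceed $dT(s-1)^2$. So the bounds in
Definition~\ref{def:network} never block a move. The paths from $x$ to the
last layer thus correspond bijectively to the sequences
$(w_1,\dots,w_{k+1})\in S^{k+1}$. Such a path ends in the output $(z,e)$ with
$z=x+\sum_j\delta_jw_j$ and $e=\sum_j\delta_j|w_j|^2$. Expanding the squares
shows that
\begin{equation}\label{eq:variance}
Te-|z-x|^2\;=\;T\sum_{j=1}^{k+1}\delta_j\Big|w_j-\frac{z-x}{T}\Big|^2\;\ge\;0 .
\end{equation}

If $(z,e)=\out(p)$, then the left-hand side of~\eqref{eq:variance} is zero and
$(z-x)/T=v$. This forces $w_j=v$ for all $j$. Conversely, this sequence does
lead to $\out(p)$, and after phase $j\in[k]$ its position is
$x+t_jv=\pi_j(p)$. This proves~(1).

For~(2) we apply~\eqref{eq:variance} to a path from $x$ to $\out(p')$ and get
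\[
T^2|v'|^2\;\ge\;|x'-x+Tv'|^2\;=\;|x'-x|^2+2T\ip{x'-x}{v'}+T^2|v'|^2 .
\]
Hence $\ip{x'-x}{v'}\le0$. By symmetry $\ip{x-x'}{v}\le0$, and the sum of these
two inequalities is the assertion.
\end{proof}

\subsection{Deleting nodes at random}

For every $j\in[k]$ and every position $y$ we declare the pair $(j,y)$ to be
\emph{open} or \emph{closed} by an independent fair coin. Let $\net$ be
obtained from $\net_0$ by deleting all nodes $(jd,y,e)$ for which $(j,y)$ is
closed, and let $R$ be the relation computed by $\net$. No input or output is
deleted. We say that a line $p=(x,v)\in S\times S$ \emph{survives} if
$(x,\out(p))\in R$. By Lemma~\ref{lem:paths}(1),
\begin{equation}\label{eq:survive}
p\text{ survives}\quad\Longleftrightarrow\quad
(j,\pi_j(p))\text{ is open for all }j\in[k].
\end{equation}
For a set $A$ of inputs and a set $B$ of outputs let
\[
G(A,B):=\{\,p=(x,v)\in S\times S\mid x\in A,\ \out(p)\in B\,\}.
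\]
This set does not depend on the coins. The following lemma plays the role of
the random graph lemma in~\cite{BV}, and its proof follows the same plan.

\begin{lemma}\label{lem:random}
There is an outcome of the coins such that
\begin{enumerate}
\item at least $2^{-k-1}s^{2d}$ lines survive, and
\item for every biclique $A\times B$ of $R$ and every $j\in[k]$,
\[
|\pi_j(G(A,B))|\;<\;3\,(|A|+|B|)\log N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by bounding the probability that (2) fails. Fix $j\in[k]$ and
non-empty sets $A$ and $B$ with $|A|+|B|=r$ and
$|\pi_j(G(A,B))|\ge3r\log N$. If $A\times B\subseteq R$, then every line in
$G(A,B)$ survives. By~\eqref{eq:survive}, all pairs $(j,y)$ with
$y\in\pi_j(G(A,B))$ must then be open, which has probability at most
$N^{-3r}$. There are at most $N^r$ choices of $A$ and $B$ with $|A|+|B|=r$. By
the union bound, (2) fails with probability at most
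\[
k\sum_{r\ge2}N^{-2r}\;\le\;2kN^{-4}\;<\;2^{-k-1},
\]
where the last step uses $N\ge T=4^{k+1}$.

Next let $\rho$ be the fraction of the $s^{2d}$ lines that survive.
By~\eqref{eq:survive} its expectation is $2^{-k}$. Since $\rho\le1$,
\[
2^{-k}\;\le\;\mathbb P\big(\rho\ge2^{-k-1}\big)+2^{-k-1}.
\]
So (1) holds with probability at least $2^{-k-1}$, and some outcome satisfies
both (1) and (2).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:parameters}]
Fix an outcome as in Lemma~\ref{lem:random}. The network $\net$ is a
subnetwork of $\net_0$, so it has the required depth and size.

Let $A\times B$ be a biclique of $R$. If $p=(x,v)$ and $p'=(x',v')$ lie in
$G(A,B)$, then both $(x,\out(p'))$ and $(x',\out(p))$ lie in $R$. The
corresponding paths of $\net$ are also paths of $\net_0$. So $G(A,B)$ is
converging by Lemma~\ref{lem:paths}(2). As $k=d^2$, there is a $j\in[k]$ with
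\[
|G(A,B)|\;\underset{\text{\footnotesize (Theorem~\ref{thm:projection})}}{\le}\;
d^2s^{100}\,|\pi_j(G(A,B))|
\;\underset{\text{\footnotesize (Lemma~\ref{lem:random})}}{\le}\;
3d^2s^{100}\,(|A|+|B|)\log N .
\]
By~\eqref{eq:size} and $L\ge d^3\ge8$ we have
$3d^2\log N\le3d^2(d+8)L\le15L^2\le s^2$. Therefore
\[
|G(A,B)|\;\le\;s^{102}\,(|A|+|B|).
\]

In any cover of $R$, every surviving line belongs to $G(A,B)$ for some
biclique $A\times B$ of the cover. Since $2^{k+1}\le s$, at least $s^{2d-1}$
lines survive. Summing the last inequality over an optimal cover gives
$s^{2d-1}\le s^{102}\cov(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let $d$ be the largest integer with $d^3(d+9)\le\log m$. If $m$ is
large enough then $d\ge2$, and we apply Theorem~\ref{thm:parameters} with
$L=d^3$. The resulting network has at most $m$ wires. By the maximality of $d$
we have $\log m<(d+1)^3(d+10)=d^4+O(d^3)$. Hence
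\[
\log\cov(R)\;\ge\;(2d-103)\,d^3\;\ge\;2\log m-O(d^3),
\]
and it remains to note that $d^3\le(\log m)^{3/4}$.

For (2), fix $d=\lceil121/\epsilon\rceil$, take any $L\ge d^3$ and put
$m=s^{d+9}$. The depth is $O(\epsilon^{-3})$, and
$\cov(R)\ge m^2s^{-121}=m^{2-121/(d+9)}\ge m^{2-\epsilon}$.
\end{proof}

\section{Consequences and limits}\label{s:consequences}

\subsection{Labels, automata and factorised representations}

Biclique covers appear under several names, and Theorem~\ref{thm:main}
determines the exponent in each setting.

A \emph{two-hop labelling with arbitrary hubs} of a directed graph gives every
vertex $u$ two sets $\Out(u)$ and $\In(u)$, drawn from any universe, such that
$u$ reaches $v$ if and only if $\Out(u)\cap\In(v)\ne\emptyset$. Its size is the
total size of these sets. A \emph{Steiner $2$-TC-spanner} is a directed graph
on a superset of the vertices that has the same reachability relation on the
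original vertices, and in which every reachable pair of original vertices is
joined by a path of length at most two~\cite{Berman}.

A \emph{d-representation} of a binary relation is a circuit that builds the
relation from single values of its two coordinates by unions and Cartesian
products. An \emph{f-representation} is a d-representation whose underlying
graph is a tree~\cite{OZ,BV}. In both cases the size is the number of gates
and wires.

\begin{corollary}\label{cor:applications}
There is a function $g(n)=n^2/2^{O((\log n)^{3/4})}$ such that for every
sufficiently large $n$ the following objects exist.
\begin{enumerate}
\item A directed acyclic graph with at most $n$ vertices, and with in- and
out-degrees at most two, for which every two-hop labelling with arbitrary hubs
has size at least $g(n)$ and every Steiner $2$-TC-spanner has at least $g(n)$
edges.
\item A language of two-letter words that is accepted by a nondeterministic
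automaton with at most $n$ transitions, some of them
$\varepsilon$-transitions, while every $\varepsilon$-free automaton for it has
at least $g(n)$ transitions.
\item A binary relation that has a d-representation of size at most $n$, while
each of its f-representations has size at least $g(n)$.
\end{enumerate}
\end{corollary}

The translations are routine and are given in Appendix~\ref{ap:applications}.
In all three cases listing the pairs gives an upper bound of $O(n^2)$.
Part~(2) raises the exponent $3/2$ that Iv\'an et al.\ obtained for such
languages. For general regular languages over large alphabets a near-quadratic
bound is due to Hromkovi\v c and Schnitger~\cite{HS}. Part~(3) contrasts with
the result of~\cite{BV} that sharing gates saves only a polylogarithmic factor
for the cliques of a random graph. For other relations it can save almost a
square, already in arity two.

\subsection{Upper bounds}

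Both parts of Theorem~\ref{thm:main} involve a loss, and we now show that
there are reasons for this. In part~(2) the depth has to grow at least
linearly in $1/\epsilon$.

\begin{lemma}\label{lem:depth}
If $R$ is computed by a network of depth $h\ge1$ with $m$ wires, then
$\cov(R)\le4m^{2-1/h}$.
\end{lemma}

\begin{proof}
Assume that every node lies on a path from an input to an output, and let
$D=m^{1/h}$. At most $m/D$ nodes $u$ have out-degree greater than $D$. For each
of them we take the biclique $A_u\times B_u$, which has weight at most $2m$.
Every pair not yet covered is joined by a path whose nodes all have out-degree
at most $D$. There are at most $mD^{h-1}$ such paths, and we cover these pairs
one at a time. The total weight is at most $2m^2/D+2mD^{h-1}=4m^{2-1/h}$.
\end{proof}

The loss in part~(1) is tied to a classical extremal problem. A matching in a
graph is \emph{induced} if its vertices span no further edges. Let $\rs(n)$ be
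the maximum number of edges in a graph on at most $n$ vertices whose edge set
is a union of at most $n$ induced matchings. Ruzsa and Szemer\'edi~\cite{RS}
showed that $\rs(n)=o(n^2)$, and they used Behrend's construction to show that
$\rs(n)\ge n^2/2^{O(\sqrt{\log n})}$.

\begin{theorem}\label{thm:rs}
If $R$ is computed by a network with $m\ge1$ wires, then
$\cov(R)=O\big(m^{4/3}\rs(2m)^{1/3}\big)$.
\end{theorem}

The proof is in Appendix~\ref{ap:rs}. A bound of the same flavour for distance
labels was shown in~\cite{KUZ}. By Theorem~\ref{thm:rs}, a lower bound of the
form $\cov(R)\ge m^2/q(m)$ implies $\rs(2m)=\Omega(m^2/q(m)^3)$. So one cannot
achieve $q(m)=2^{o(\sqrt{\log m})}$ in Theorem~\ref{thm:main} without improving
the exponent in the lower bound of Ruzsa and Szemer\'edi.

\section{Conclusion}

We have shown that the worst-case cost of turning a rectifier network with $m$
wires into a biclique cover is $m^{2-o(1)}$. The lower bound loses a factor of
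$2^{O((\log m)^{3/4})}$, and Theorem~\ref{thm:rs} suggests
$2^{O(\sqrt{\log m})}$ as the natural target. Part of our loss comes from the
exponentially growing times $4^j$. A version of Theorem~\ref{thm:projection}
for more closely spaced times would reduce it.

Two limitations should be stated. Our relations are not explicit, since
Lemma~\ref{lem:random} takes a union bound over all bicliques. The proof also
applies only to depth two. It uses the fact that a biclique of weight $r$ can
be described with $O(r\log m)$ bits. In a deeper network a node with few wires
may stand for a biclique with a much longer description, and we do not know
whether depth three can already require $m^{2-o(1)}$ wires.

Finally, Theorem~\ref{thm:projection} does not mention networks at all. It
allowed us to run a random graph argument on a relation with almost $m^2$
special pairs but fewer than $m$ random bits. It may be of use for other
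separations in which the hard object has to be succinct in a stronger format.

\appendix

\section{Proof of Corollary~\ref{cor:applications}}\label{ap:applications}

\begin{proof}
Take a network from Theorem~\ref{thm:main}(1) with $m=\lfloor n/C\rfloor$,
where $C$ is a sufficiently large constant, and let $R$ be its relation.
Remove all nodes that lie on no path from an input to an output. At most $2m$
nodes remain.

For (1), replace the wires entering each node and the wires leaving each node
by binary trees. This gives an acyclic graph with $O(m)$ vertices and with in-
and out-degrees at most two, in which reachability between the original nodes
is unchanged. Consider a labelling of this graph. For a hub $\omega$, the
inputs $x$ with $\omega\in\Out(x)$ and the outputs $z$ with $\omega\in\In(z)$
form a biclique of $R$, unless one of the two sets is empty. These bicliques
cover $R$, so the labelling has size at least $\cov(R)$. Given a Steiner
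$2$-TC-spanner with $M$ edges, let $\Out(u)$ consist of $u$ and its
out-neighbours, and let $\In(u)$ consist of $u$ and its in-neighbours. This is
a labelling of size at most $2M+2n$, so $M\ge\cov(R)/2-n$.

For (2) we follow~\cite{Ivan} and take the language
$\{xz\mid(x,z)\in R\}$, whose letters are the inputs and outputs. Regard the
wires as $\varepsilon$-transitions. Add an initial state with a transition
labelled $x$ to each input $x$, and a final state with a transition labelled
$z$ from each output $z$. This automaton has at most $3m$ transitions. Now
take any $\varepsilon$-free automaton for the language. For a state $q$,
consider the letters that lead from an initial state to $q$ and the letters
that lead from $q$ to a final state. If both sets are non-empty, they form a
biclique of $R$. These bicliques cover $R$, and each transition contributes at
most two to their total weight. So there are at least $\cov(R)/2$ transitions.

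For (3), turn each input $x$ into an input gate that gives the first
coordinate the value $x$, and turn every other node into a union gate. The
gate of an output $z$ then computes $A_z$. Multiply it with an input gate that
gives the second coordinate the value $z$, and take the union of these
products. This is a d-representation of $R$ of size $O(m)$. For the lower
bound we argue as in~\cite{BV}. In an f-representation, consider the product
gates that multiply a set $A$ of first coordinates with a set $B$ of second
coordinates. The sets $A\times B$ form a cover of $R$. None of these gates
lies below another, so their subtrees are disjoint, and each subtree contains
at least $|A|+|B|$ input gates. Hence the size is at least $\cov(R)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rs}}\label{ap:rs}

\begin{proof}
Let $K\ge1$ be an integer and start with $U:=R$. As long as some biclique
$A\times B$ of $R$ contains at least $K(|A|+|B|)$ pairs of $U$, add it to the
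cover and remove its pairs from $U$. The chosen bicliques have total weight at
most $|R|/K\le m^2/K$. When the process stops,
\begin{equation}\label{eq:sparse}
|U\cap(A\times B)|\;<\;K(|A|+|B|)\qquad\text{for every biclique }A\times B
\text{ of }R.
\end{equation}
We view $U$ as the edge set of a bipartite graph $H$ on at most $2m$ vertices.

\begin{claim}\label{claim:matchings}
$U$ is a union of at most $8K^2m$ induced matchings of $H$.
\end{claim}

\begin{proof}[Proof of Claim]
For a node $u$ of the network let $H_u$ be the subgraph of $H$ with edge set
$U\cap(A_u\times B_u)$. By~\eqref{eq:sparse}, every non-empty subgraph of
$H_u$ has a vertex of degree less than $2K$. By removing such vertices one at
a time, we can assign each edge of $H_u$ to one of its endpoints so that every
vertex receives at most $2K$ edges. If $u$ is an input or an output, then
$H_u$ is a star with centre $u$, and we assign each edge to its endpoint other
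than $u$.

Let $(x,z)\in U$ and fix a path from $x$ to $z$. The pair is an edge of $H_u$
for every node $u$ on this path. It is assigned to $z$ at the first node and
to $x$ at the last one. So the path has a wire $(u,u')$ such that the pair is
assigned to $z$ in $H_u$ and to $x$ in $H_{u'}$. Let $U_{uu'}$ be the set of
all pairs with this property for the wire $(u,u')$. These $m$ sets cover $U$.

In $U_{uu'}$ every output has degree at most $2K$ because of the assignment in
$H_u$, and every input has degree at most $2K$ because of the assignment in
$H_{u'}$. By K\H onig's edge colouring theorem, $U_{uu'}$ is a union of $2K$
matchings. Within one of these matchings, say that two edges \emph{conflict}
if some edge of $H$ joins them. The endpoints of any $r\ge1$ edges of the
matching lie in $A_u\cup B_u$, so by~\eqref{eq:sparse} they span fewer than
$2Kr$ edges of $H$. Hence every non-empty subgraph of the conflict graph has a
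vertex of degree less than $4K$, and the conflict graph can be coloured with
$4K$ colours. Each colour class is an induced matching of $H$. In total we
obtain at most $m\cdot2K\cdot4K$ induced matchings.
\end{proof}

Split the matchings from Claim~\ref{claim:matchings} into $4K^2$ groups of at
most $2m$ matchings each. The union of a group is a subgraph of $H$ in which
the matchings of the group are still induced, so it has at most $\rs(2m)$
edges. Thus $|U|\le4K^2\rs(2m)$. Covering the pairs of $U$ one at a time gives
\[
\cov(R)\;\le\;m^2/K+8K^2\rs(2m).
\]
Since $1\le\rs(2m)\le2m^2$, the choice $K=\lceil(m^2/\rs(2m))^{1/3}\rceil$
makes both terms $O(m^{4/3}\rs(2m)^{1/3})$.
\end{proof}

\end{document}
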